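\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[From dissipative to weak solutions]{From dissipative to weak solutions of the Eulerian curve-shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Eulerian curve-shortening system of Brenier and Duan has a global solution in the sense of distributions for every divergence-free measure on $\T^d$, $d\ge2$. No defect measure is involved, and the energy balance is an equality at all times, with at most one exception. Such solutions are dense in a nonempty, convex and compact set of dissipative solutions. Weak-strong uniqueness holds in this set for the whole field, density included. When $d\ge3$, the exceptional time cannot be removed, and smooth nowhere vanishing data may have infinitely many global solutions.
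\end{abstract}
\maketitle

\section*{Introduction}

A divergence-free vector field can be regarded as a continuum of curves, and each of them can be moved by the curve-shortening flow $\partial_tX=\kappa$, where $\kappa$ is the curvature vector. The resulting system,
\begin{equation}\label{system}
\partial_tB+\nabla\cdot\Big(\frac{B\otimes P-P\otimes B}{|B|}\Big)=0,\quad
\nabla\cdot B=0,\quad P=\nabla\cdot\Big(\frac{B\otimes B}{|B|}\Big),
\end{equation}
was derived by Brenier and Duan \cite{BD} from the equations of relativistic strings. It is meaningful for measures. However, its nonlinearities are not weakly continuous, and a superposition of moving curves need not solve it once families with different tangents overlap. In \cite{BD}, the equations are replaced by convex inequalities defining ``dissipative solutions'' on $\T^d=(\R/\mathbb Z)^d$. It is proved there that these form a convex and compact set, if there are any, and that a smooth solution determines $B/|B|$ and $P/|B|$. Existence is left open, and $|B|$ is left undetermined.

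Our purpose is to solve (\ref{system}) itself. We call \emph{cycle} a finite divergence-free $\R^d$-valued measure $B$ on $\T^d$, and write $\|B\|=|B|(\T^d)$ for its mass. For a vector field $\varphi$ we set $d\varphi(p,q)=\partial_j\varphi_i\,(p^jq^i-q^jp^i)$.

\begin{definition}\label{def:weak}
A weak solution of (\ref{system}) is a weak-* continuous family of cycles $B_t=\tau|B_t|$, together with $P_t=w|B_t|$, $w\in L^2(|B_t|dt)$, such that, for all $\varphi\in C^1(\T^d;\R^d)$,
$$
\frac d{dt}\int\varphi\cdot dB_t=\int d\varphi(w,\tau)\,d|B_t|,\qquad
\int\big(\varphi\cdot w+\tau\cdot(\tau\cdot\nabla)\varphi\big)\,d|B_t|=0
$$
in the sense of distributions in $t$. It is admissible if, for all $t$,
\begin{equation}\label{energy}
\|B_t\|+\int_0^t\!\!\int|w|^2\,d|B_s|\,ds\le\|B_0\|.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge2$. Every cycle $B_0$ is the initial value of an admissible weak solution on $[0,\infty)$ for which (\ref{energy}) is an equality for all $t\ge0$, with at most one exception.
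\end{theorem}

These solutions will be found inside a convex set, in which several tangents are allowed at the same point.

\begin{definition}\label{def:relaxed}
A state is a pair $\sigma=(V,wV)$, where $V$ is a finite nonnegative measure on $Y=\T^d\times S^{d-1}\ni(x,\tau)$ and $w\in L^2(V;\R^d)$, such that
\begin{equation}\label{closed}
\int(\tau\cdot\nabla_xf+w\cdot\nabla_\tau f)\,dV=0,\qquad\forall f\in C^1(\T^d\times\R^d).
\end{equation}
We set $E(\sigma)=V(Y)$, $D(\sigma)=\int|w|^2dV$, and
\begin{gather*}
\langle B(\sigma),\varphi\rangle=\int\varphi\cdot\tau\,dV,\qquad
\langle P(\sigma),\varphi\rangle=\int\varphi\cdot w\,dV,\\
\langle Q(\sigma),\varphi\rangle=\int d\varphi(w,\tau)\,dV.
\end{gather*}
A flow is a measurable family of states $\sigma_t$, with $E$ bounded and $D$ integrable in time, such that $\partial_tB(\sigma_t)=Q(\sigma_t)$ in the sense of distributions. Its current $B_t$ is the weak-* continuous representative of $B(\sigma_t)$. A relaxed solution with initial value $B_0$ is a flow on $[0,\infty)$ starting from $B_0$ and such that
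\begin{equation}\label{relaxed}
E(\sigma_t)+\int_0^tD(\sigma_s)\,ds\le\|B_0\|\quad\text{for a.e. }t.
\end{equation}
We denote by $\mathcal S(B_0)$ the set of the corresponding pairs $(B,P)$.
\end{definition}

We equip $\mathcal S(B_0)$ with the weak-* convergence of measures on bounded time intervals. Theorem \ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:dense}
For every cycle $B_0$, the set $\mathcal S(B_0)$ is nonempty, convex and compact. Its elements are dissipative solutions in the sense of \cite{BD} on every interval $[0,T]$. Those which have the properties stated in Theorem \ref{thm:main} are dense in $\mathcal S(B_0)$.
\end{theorem}

We turn to uniqueness. A pair $(b,v)$ of $C^1$ vector fields on $[0,T]\times\T^d$ will be called a \emph{calibration} if $g=1-|b|^2\ge0$ and, with $D_t=\partial_t+v\cdot\nabla$,
\begin{equation}\label{calib}
|D_tg|+|\nabla g|^2+|v-(b\cdot\nabla)b|^2+\big|D_tb-(b\cdot\nabla)v-|v|^2b\big|^2\le Cg
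\end{equation}
for some constant $C$. The case $g\equiv0$ is that of the smooth solutions considered in \cite{BD}. Smooth flows of embedded closed curves also have calibrations (Lemma \ref{lem:calib}).

\begin{theorem}\label{thm:unique}
Let $(b,v)$ be a calibration and $B_0$ a cycle with $B_0=b(0)|B_0|$. Then every element of $\mathcal S(B_0)$, and every admissible weak solution starting from $B_0$, satisfies on $[0,T]$
$$
|B|=\rho,\qquad B=\rho b,\qquad P=\rho v,
$$
where $\rho$ is the unique measure solution of $\partial_t\rho+\nabla\cdot(\rho v)=-|v|^2\rho$ with $\rho(0)=|B_0|$.
\end{theorem}

In co-dimension higher than one, the exceptional time is unavoidable and there is no unconditional uniqueness.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$.

i) There are a cycle $B_0$ and a time at which (\ref{energy}) is strict for every admissible weak solution starting from $B_0$.

ii) There is a smooth nowhere vanishing $B_0$ with infinitely many solutions as in Theorem \ref{thm:main}.
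\end{theorem}

Let us compare these results with earlier work. Dissipative solutions have been constructed for two related systems, a Darcy regime of the Born-Infeld equations \cite{Du} and, for a class of data, the Eulerian heat equation \cite{BD2}. Generalized mean-curvature flows exist in any co-dimension \cite{Bra,Il}, but they involve a varifold, whose mass is in general only known to dominate that of the moving current. See also \cite{HL} for hypersurfaces and \cite{CKR} for a relaxation of gradient flows of integral currents. Distributional solutions for hypersurfaces were obtained in \cite{LS} under an assumption of energy convergence, and in \cite{UL}, after \cite{ES}, for almost every level set of a well-prepared function. This last setting corresponds to $d=2$ and $B=\nabla^\perp u$. For an abstract class of evolution equations, solutions with an arbitrarily small energy defect are selected in \cite{ELS}. We know of no previous global existence theorem for weak solutions of (\ref{system}) with $d\ge3$, even for general smooth data.

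Several ideas are borrowed. Condition (\ref{closed}) is a second order version of Ma\~n\'e's holonomic measures \cite{Ma}. The relative entropy is that of \cite{BD}, localized as in \cite{JS,FHLS,HL}. The Baire category argument and the density statement are modelled on the theory of the Euler equations \cite{DS,SW}. The strategy of following a generalized solution until it first loses energy, and then using a time-dependent mollifier, appears for the Euler equations in \cite{Eu}. The two steps specific to our problem are Lemma \ref{lem:moll}, where thin helices are used to spread and to concentrate a flow, and Proposition \ref{prop:loops}, where finite systems of loops take the place of convex integration.

Our energy balance is global in space. We prove neither the local law $\partial_t|B|+\nabla\cdot P=-|P|^2/|B|$ nor the corresponding Brakke inequality, and our currents have real multiplicities. We do not decide whether the exceptional time can be avoided when $d=2$.

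Section \ref{sec:examples} constructs relaxed solutions, Section \ref{sec:entropy} deals with uniqueness, and Section \ref{sec:weak} removes the defect. Two facts about loops are proved in the appendices.

\section{Examples of flows}\label{sec:examples}

\subsection{Elementary properties}\label{sec:elem}

States form a convex cone, on which $E,B,P,Q$ are linear and $D$ is convex and homogeneous of degree one, hence subadditive. By (\ref{closed}), $B(\sigma)$ is a cycle. We have $\|B(\sigma)\|\le E(\sigma)$, with equality only if $V$ is the image of $|B|$ under $x\mapsto(x,B/|B|)$. Convolution in $x$ with a probability measure preserves states and $E$, commutes with $B$ and $Q$, and does not increase $D$. The \emph{reversed} state $\bar\sigma$, image of the pair $\sigma$ under $\tau\mapsto-\tau$, has the same $E,D$ and opposite $B,Q$. Flows can be added, and concatenated when their currents match.

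Given maps $(X,U,K)$ from a measure space, with measure $m$, to $\T^d\times S^{d-1}\times\R^d$, we say that they \emph{generate} the pair
$$
V=(X,U)_\#m,\qquad wV=(X,U)_\#(Km).
$$
By Jensen's inequality, $D\le\int|K|^2dm$.

For families of states with uniform bounds on $E$ and $\int D\,dt$, we write $\sigma^n\to\sigma$ if $V^n_tdt$ and $w^n_tV^n_tdt$ converge weak-* on bounded time intervals. Under given bounds this topology is compact and metrizable, limits are families of states, and
\begin{equation}\label{lsc}
\int_s^tD(\sigma)\le\liminf_n\int_s^tD(\sigma^n).
\end{equation}
[Use \cite[Theorem 2.34 and Example 2.36]{AFP}, disintegration in time, and the linearity of (\ref{closed}).] Applying (\ref{lsc}) on $[a,t]$ and on $[t,T]$, and using monotonicity in $t$, we see that
\begin{equation}\label{unif}
\limsup_n\int_a^TD(\sigma^n)\le\int_a^TD(\sigma)\ \Longrightarrow\
\int_a^tD(\sigma^n)\to\int_a^tD(\sigma)
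\end{equation}
uniformly on $[a,T]$. A flow satisfies
\begin{equation}\label{holder}
|\langle B_t-B_s,\varphi\rangle|\le2\|\nabla\varphi\|_\infty\int_s^t\sqrt{ED},\qquad\|P(\sigma_t)\|\le\sqrt{ED}.
\end{equation}
Hence a limit of flows is a flow, and $B^n_{t_n}\to B_t$ weak-* whenever $t_n\to t$. By (\ref{lsc}) and Fatou's lemma, (\ref{relaxed}) passes to the limit. So the relaxed solutions starting from $B_0$ form a convex compact set, and so does $\mathcal S(B_0)$. By lower semicontinuity of the mass, their \emph{gap}
\begin{equation}\label{gap}
G(\sigma,t)=\|B_0\|-\int_0^tD(\sigma_s)\,ds-\|B_t\|
\end{equation}
is nonnegative for every $t$ and upper semicontinuous in $(\sigma,t)$.

\subsection{Loops and helices}

Let $\gamma$ be a smooth immersed loop, of length $L(\gamma)$, and let $W(\gamma)=\int|\kappa|^2ds$. Its position, unit tangent and curvature vector generate, with the arclength measure, a state $[\gamma]$. Indeed, the integrand of (\ref{closed}) is then a derivative in $s$. For any smooth family of loops $X(t,u)$, an integration by parts gives
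\begin{equation}\label{transport}
\frac d{dt}\int\varphi(X)\cdot\partial_uX\,du=\int d\varphi(\partial_tX,\partial_uX)\,du.
\end{equation}
Every smooth immersed loop $\gamma$ has a smooth curve-shortening evolution $\gamma(t)$ for a short time \cite{GH,AG}. By (\ref{transport}), $[\gamma(t)]$ is a flow. We call $\gamma$ \emph{regular} if it has no self-tangency. A regular loop has finitely many self-intersections and stays regular for a short time.

For $d\ge3$, let $(\varrho,\vartheta)$ be polar coordinates for $(x_1,x_2)$, and let $\mu_R$ be the uniform probability measure on $\{\varrho=R\}$, $0<R<1/2$. For $k\in\R$, the helices tangent to $e_3+kRe_\vartheta$ fill this cylinder. With the measure $\sqrt{1+k^2R^2}\,\mu_R$, they generate a state $\sigma_{R,k}$ for which
$$
B=(e_3+kRe_\vartheta)\mu_R,\qquad w=-\frac{k^2R}{1+k^2R^2}\,e_\varrho .
$$
If $R(t)$ solves
\begin{equation}\label{helix}
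\dot R=-\frac{k^2R}{1+k^2R^2},
\end{equation}
then $\sigma_{R(t),k}$ is a flow and $\dot E=-D$. [The calculations are those for a loop, with $\partial_u$ replaced by $k\partial_\vartheta+\partial_{x_3}$ on $S^1\times\T^{d-2}$.] When $k\ne0$, $R(t)$ decreases to zero as $t\to\infty$.

\subsection{From the heat equation to curve-shortening}

We now alternate the linear heat equation with reparameterization by arclength, a procedure known in image processing \cite{MM}.

\begin{proposition}\label{prop:exist}
Every cycle $B_0$ is the initial value of a relaxed solution.
\end{proposition}

\begin{proof}
Fix $h>0$. Take a Lipschitz loop of length $L$, parameterized by arclength $u\in\R/L\mathbb Z$, and solve $\partial_tX=\partial_u^2X$ for its lift to $\R^d$. Then $|\partial_uX|\le1$ and
\begin{equation}\label{heat}
\int\big(1-|\partial_uX(t)|^2\big)\,du=2\int_0^t\!\!\int|\partial_u^2X|^2.
\end{equation}
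Since $|p|\le1-(1-|p|^2)/2$, the length of $X(h)$ is at most $L-\int_0^h\!\int|\partial_u^2X|^2$. We reparameterize $X(h)$ by arclength, which does not change its current, and repeat. Constant loops are discarded.

We apply this to each loop of a finite weighted sum, with weights $c_i$ and total weighted length $L_0$. The triples $(X_i,\partial_uX_i,\partial_u^2X_i)$, with the measures $c_i\,du$, generate pairs $(V_t,w_tV_t)$ on $\T^d\times\{|\tau|\le1\}$. These satisfy (\ref{closed}) and, by (\ref{transport}), $\partial_tB=Q$. With $\Delta=\sum c_i\int|\partial_u^2X_i|^2du\ge D$, the length estimate and (\ref{heat}) give
$$
E(t)+\int_0^{(t-h)_+}\Delta\le L_0,\qquad
\int_0^\infty\!\!\int(1-|\tau|^2)\,dV_t\,dt\le2h\int_0^\infty\Delta\le2hL_0 .
$$
By Lemma \ref{lem:loops} i), we can let $h\to0$ while the initial currents tend to $B_0$ and $L_0\to\|B_0\|$. The compactness properties of Section \ref{sec:elem} hold with the ball in place of the sphere. Any limit is carried by $\{|\tau|=1\}$, by the second estimate, and satisfies (\ref{relaxed}), by the first.
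\end{proof}

\section{Relative entropy and uniqueness}\label{sec:entropy}

\subsection{The relative entropy identity}

In this section (\ref{closed}) is used only for functions $f$ which are affine in $\tau$. The calculations therefore apply both to relaxed solutions and to admissible weak solutions, with $V_t=(x,\tau)_\#|B_t|$ in the second case.

Let $b,v$ be $C^1$ fields with $g=1-|b|^2\ge0$. Set
$$
p=\tau-b,\qquad q=w-v,\qquad\eta=1-\tau\cdot b=\tfrac12(|p|^2+g),
$$
$$
H(t)=\|B_0\|-\int_0^tD-\int b\cdot dB_t .
$$
The function $H$ is absolutely continuous, and $H\ge\int\eta\,dV_t$ for a.e. $t$. We differentiate it and add (\ref{closed}) for $f=v\cdot(\tau-b)$. This gives $H'=\int F\,dV_t$, where
$$
F=-|w|^2-\tau\cdot\partial_tb-db(w,\tau)+\tau\cdot(\tau\cdot\nabla)v+v\cdot w-\tau\cdot\nabla(b\cdot v).
$$
This is a quadratic polynomial in $(\tau,w)$. Its expansion about $(b,v)$ is
\begin{equation}\label{F}
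\begin{split}
F={}&-|q|^2-db(q,p)+p\cdot(p\cdot\nabla)v+\tfrac12D_tg\\
&+q\cdot\big((b\cdot\nabla)b-v+\tfrac12\nabla g\big)+p\cdot\big((b\cdot\nabla)v-D_tb\big).
\end{split}
\end{equation}

\subsection{Relaxed solutions are dissipative}\label{sec:diss}

Suppose that $|b|=1$, and set, as in \cite{BD},
\begin{gather*}
L_1=|v|^2-b\cdot\nabla(b\cdot v),\qquad L_2=(b\cdot\nabla)v-D_tb+L_1b,\\
L_3=(b\cdot\nabla)b-v .
\end{gather*}
The second line of (\ref{F}) equals $\eta L_1+\tau\cdot L_2+w\cdot L_3$. The constant $c^*$ of \cite{BD} comes from the Cauchy-Schwarz inequality for the same quadratic form. Explicitly, with
$$
c^*=\|\nabla v+\nabla v^{\rm T}\|_\infty+\|\nabla b-\nabla b^{\rm T}\|_\infty^2+\|L_1\|_\infty,
$$
we have $F\le-\frac12|q|^2+c^*\eta+\tau\cdot L_2+w\cdot L_3$. Given a smooth field $A$, let $\alpha=A\cdot(A+2v)/2$, so that
$$
\tfrac12|q|^2\ge A\cdot w-\alpha=A\cdot w-\alpha\eta-\alpha\,\tau\cdot b .
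$$
Let $r\ge c^*+\|\alpha\|_\infty$ and $Z=|B|-b\cdot B$. The $x$-marginal of $\eta V_t$ dominates $Z_t$. By (\ref{gap}), $H(t)\ge\int Z_t$ for all $t$, with equality at $t=0$. Integrating the derivative of $e^{-rt}H$, we get
\begin{multline*}
e^{-rt}\int Z_t+\int_0^te^{-rs}\int\big[P\cdot(A-L_3)+(r-c^*-\alpha)Z\\
-B\cdot(L_2+\alpha b)\big]\,ds\le\int Z_0 .
\end{multline*}
These include all the inequalities that define dissipative solutions in \cite{BD}. The bounds on $B$ and $P$ required there follow from (\ref{holder}) and (\ref{relaxed}).

\subsection{Calibrated solutions}

\subsubsection*{Proof of Theorem \ref{thm:unique}}
We have $|p|^2+g=2\eta$ and $|p\cdot b|=|g-\eta|\le\eta$. So (\ref{calib}) and (\ref{F}) give $F\le-\frac12|q|^2+C\eta$, and
$$
H'+\frac12\int|w-v|^2dV_t\le CH .
$$
Since $H(0)=0$, we find $H\equiv0$. Thus $\tau=b$, $g=0$ and $w=v$ hold $V_t$-a.e. for a.e. $t$, and $B_t=b|B_t|$ for all $t$. On $\{g=0\}$, (\ref{calib}) gives $b\cdot D_tb=0$, $v=(b\cdot\nabla)b$ and $b\cdot v=0$. Testing $\partial_tB=Q$ with $\psi b$, where $\psi(t,x)$ is any $C^1$ function, we obtain
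$$
\frac d{dt}\int\psi\,d|B_t|=\int(D_t\psi-|v|^2\psi)\,d|B_t| .
$$
This is the equation for $\rho$. Its solution is unique, because $D_t\psi=|v|^2\psi$ can be solved in $C^1$ along characteristics for any $C^1$ final value. \qed

\begin{lemma}\label{lem:calib}
Let $M$ be a compact manifold without boundary, with a smooth nowhere vanishing vector field. Let $X(t,\cdot):M\to\T^d$, $0\le t\le T$, be a smooth family of embeddings under which the integral curves of this field move by $\partial_tX=\kappa$. Then their unit tangent and their velocity extend to a calibration $(b,v)$.
\end{lemma}

\begin{proof}
Let $\delta(t,x)$ be the distance from $x$ to $X(t,M)$, and $\Sigma=\{\delta=0\}$. Let $v$ be any smooth extension of the velocity. Extend the tangent to a smooth unit field near $\Sigma$. Define $b$ by multiplying it by a smooth cut-off with values in $[0,1]$, equal to $1-\delta^2$ near $\Sigma$ and less than $1$ off $\Sigma$. Then $g\ge c\delta^2$ with $c>0$.

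The derivatives $D_t$ and $b\cdot\nabla$ are tangent to $\Sigma$. On $\Sigma$, we therefore have $v=(b\cdot\nabla)b$ and $D_tb=(b\cdot\nabla)v+|v|^2b$, the latter being the evolution equation of the unit tangent. Moreover $g$ and $\nabla g$ vanish on $\Sigma$, hence so do $D_tg$ and $\partial_iD_tg=D_t\partial_ig+\partial_iv\cdot\nabla g$. The left-hand side of (\ref{calib}) is thus $O(\delta^2)$.
\end{proof}

\section{From relaxed to weak solutions}\label{sec:weak}

\subsection{Errors of small mass}

Consider a family of states on $[a,T]$, with $E$ bounded and $D$ integrable, and cycles $B_t$ defined for all $t$ and equal to $B(\sigma_t)$ for a.e. $t$. We call it a \emph{$\delta$-flow}, with current $B_t$, if
$$
R_t=B_t-B_a-\int_a^tQ(\sigma_s)\,ds
$$
satisfies $\sum_j\|R_{t_j}-R_{t_{j-1}}\|\le\delta$ for every partition of $[a,T]$. Notice that $R_t$ is a cycle.

\begin{lemma}\label{lem:error}
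For every $\delta$-flow $\sigma$ there is a family of states $\sigma'$, with $E(\sigma'_t)\le\delta$ and $\int_a^TD(\sigma')\le\delta$, such that $\sigma+\sigma'$ is a flow starting from $B_a$. At every time, its current differs from $B_t$ by at most $3\delta$ in mass.
\end{lemma}

\begin{proof}
Given a partition, start at each time $t_j$ a relaxed solution from $R_{t_{j-1}}-R_{t_j}$ (Proposition \ref{prop:exist}), and extend it by zero for $t<t_j$. The sum of these families obeys the two bounds, and its current is $\int_a^tQ-R_{t_j}$ on $(t_j,t_{j+1})$. Let the mesh tend to zero. Since $R$ is continuous outside a countable set, a limit $\sigma'$ satisfies $B(\sigma'_t)=\int_a^tQ(\sigma')-R_t$ for a.e. $t$. So $\sigma+\sigma'$ is a flow starting from $B_a$, with current $B_t+\int_a^tQ(\sigma')-R_t$. Finally $\|\int_a^tQ(\sigma')\|\le2\delta$ for a.e. $t$, hence for all $t$, and $\|R_t\|\le\delta$.
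\end{proof}

\subsection{Mollification at a variable scale}

Fix a smooth probability density $\chi(y,z)$ on $\R^d\times\R^d$, radial and supported in the ball of radius $1/2$. Let $\phi(y)=\int\chi\,dz$ and $\phi_r=r^{-d}\phi(\cdot/r)$, and let $\phi_0$ be the Dirac mass. The next lemma shows that the scale of mollification can be increased or decreased at a cost proportional to $|\dot r|$, however small $r$ is.

\begin{lemma}\label{lem:moll}
Let $\sigma$ be a flow on $[a,T]$ and let $r:[a,T]\to[0,1]$ be continuous and piecewise affine. There are states $\zeta_t$ with
$$
B(\zeta_t)=0,\qquad E(\zeta_t)\le C|\dot r|E(\sigma_t),\qquad D(\zeta_t)\le C|\dot r|(E+D)(\sigma_t),
$$
such that $\sigma^r_t=\sigma_t*\phi_{r(t)}+\zeta_t$ is a $\delta$-flow with current $B_t*\phi_{r(t)}$ and
$$
\delta=C\int_a^T|\dot r|\,(E+D)(\sigma_t)\,dt .
$$
The constant $C$ depends only on $d$ and $\chi$.
\end{lemma}

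\begin{proof}
We first fix a state $\sigma$ and a number $r\in(0,1]$, and wind thin helices around $\sigma$. On $Y\times\R^d\times\R^d$, consider the measure $m=V\otimes\chi\,dy\,dz$, the functions
$$
X=x+ry,\qquad\xi=\tau+\sqrt r\,z,
$$
and the operator
$$
\mathcal L=\tau\cdot\nabla_x+w\cdot\nabla_\tau+r^{-1/2}(z\cdot\nabla_y-y\cdot\nabla_z).
$$
Then $\mathcal LX=\xi$, $\mathcal L\xi=w-y$, and $1/2\le|\xi|\le3/2$ on the support of $m$. By (\ref{closed}) and the rotation invariance of $\chi$, we have $\int\mathcal Lf\,dm=0$ for every $C^1$ function $f$. Let $\hat\sigma$ be generated, with the measure $|\xi|m$, by
$$
X,\qquad U=\frac\xi{|\xi|},\qquad K=\frac{(\mathbb I-U\otimes U)(w-y)}{|\xi|^2}.
$$
It is a state, because $\mathcal L[f(X,U)]=|\xi|(U\cdot\nabla_xf+K\cdot\nabla_\tau f)$. We have $E(\hat\sigma)\le CE(\sigma)$ and $D(\hat\sigma)\le C(E+D)(\sigma)$. Since $\chi$ is even in $z$, $B(\hat\sigma)=B(\sigma)*\phi_r$.

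Let us compute $Q(\hat\sigma)$. Inserting the expansion
$$
\xi/|\xi|^2=\tau+\sqrt r\,\big(z-2(z\cdot\tau)\tau\big)+O(r)
$$
and using that $\chi$ and $\nabla_y\chi$ are even in $z$, we find
$$
\int\frac{\xi}{|\xi|^2}\,\chi(y,z)\,dz=\tau\phi(y)+r\,n(\tau,y),\qquad|n|+|\nabla_yn|\le C,
$$
with $n$ supported in $\{|y|\le1/2\}$. As $d\varphi$ is skew-symmetric,
$$
\langle Q(\hat\sigma),\varphi\rangle=\iint(d\varphi)_{x+ry}\big(w-y,\;\tau\phi(y)+r\,n(\tau,y)\big)\,dy\,dV .
$$
The pair $(w,\tau\phi)$ contributes $\langle Q(\sigma)*\phi_r,\varphi\rangle$. The pair $(-y,\tau\phi)$ contributes $-\partial_r\langle B(\sigma)*\phi_r,\varphi\rangle$, plus the integral of $\phi(y)\,\tau\cdot\nabla_x(y\cdot\varphi(x+ry))$, which vanishes because $B(\sigma)$ is a cycle. In the term containing $n$, we write $r(\nabla\varphi)(x+ry)=\nabla_y[\varphi(x+ry)]$ and integrate by parts in $y$. This bounds it by $C\|\varphi\|_\infty\int(1+|w|)dV$. So the sum $\omega$ of $\hat\sigma$ and of the reverse of $\sigma*\phi_r$ satisfies
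\begin{equation}\label{corrector}
B(\omega)=0,\qquad\big\|Q(\omega)+\partial_r\big(B(\sigma)*\phi_r\big)\big\|\le C(E+D)(\sigma).
\end{equation}

Now let $\omega_t$ be built from $\sigma_t$ and $r(t)$. Take $\zeta_t=|\dot r|\omega_t$ where $\dot r<0$, $\zeta_t=\dot r\,\bar\omega_t$ where $\dot r>0$, and $\zeta_t=0$ elsewhere. [Apart from finitely many times, $\dot r\neq0$ implies $r>0$.] Since
$$
\partial_t(B_t*\phi_{r(t)})=Q(\sigma_t*\phi_{r(t)})+\dot r\,\partial_r(B_t*\phi_r),
$$
the result follows from (\ref{corrector}).
\end{proof}

\subsection{Approximation by finitely many loops}

We next approximate a flow by flows which have almost no cancellation at any time. The initial value is not yet preserved.

\begin{proposition}\label{prop:loops}
Let $\sigma$ be a flow on a neighborhood of $[a,T]$, with $E(\sigma_t)=e(t)$ a.e. for a continuous function $e$. There are flows $\sigma^n\to\sigma$ on $[a,T]$ such that, uniformly in $t$,
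\begin{gather*}
E(\sigma^n_t)\le e(t)+o(1)\ \text{ for a.e. }t,\qquad
\|B^n_t\|\ge e(t)-o(1)\ \text{ for all }t,\\
\int_a^tD(\sigma^n)=\int_a^tD(\sigma)+o(1).
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1: fixed loops with variable weights.} Let $\delta>0$. We claim that there are $\epsilon>0$, finitely many regular loops $\gamma_i$ and smooth functions $c_i\ge0$ such that
$$
\sigma'_t=\sum_ic_i(t)\,[\gamma_i]*\phi_\epsilon
$$
is within distance $\delta$ of $\sigma$ and, on $[a,T]$,
\begin{equation}\label{frozen}
\begin{gathered}
\Big|\sum_ic_i(t)L(\gamma_i)-e(t)\Big|\le\delta,\qquad\|\partial_tB(\sigma'_t)-Q(\sigma'_t)\|\le\delta,\\
\int_a^T\sum_ic_iW(\gamma_i)\le\int_a^TD(\sigma)+\delta .
\end{gathered}
\end{equation}
Indeed, divide a slightly larger interval into equal parts. The time average of $\sigma$ over each part is a state, whose $D$ is at most the average of $D(\sigma_t)$. We approximate these averages by Lemma \ref{lem:loops} ii) and refine the partition. This gives a sequence of families $\sum c_i(t)[\gamma_i]$, with piecewise constant weights, which tend to $\sigma$ and satisfy $\limsup\int\sum c_iW(\gamma_i)\le\int D(\sigma)$ on every subinterval.

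Mollify them at a fixed scale $\epsilon$, in time and in space. Along the sequence, $E$ then converges uniformly to the mollification of $e$. Likewise, $\partial_tB-Q$ converges uniformly on $[a,T]\times\T^d$, and its limit is zero because $\sigma$ is a flow. The claim follows by choosing first $\epsilon$ small and then a late term of the sequence.

\emph{Step 2: moving loops with fixed weights.} Let $N$ be a large integer, $h=N^{-2}$ and $t_j=a+jh$. From now on the constants in $O(\cdot)$ may depend on the objects of Step 1, but not on $N$ or on the probability measures $\nu_{ij}$ on $\T^d$, to be chosen below. For $j>-N$ with $t_j\le T$, we call $j$-th piece the flow
$$
\frac1N\sum_ic_i(t_j)\,[\gamma_i(t-t_j)]*\nu_{ij},\qquad t_j\le t\le t_{j+N}=t_j+1/N .
$$
For $N$ large, all these loops are regular. We apply Lemma \ref{lem:moll} to this piece, with
$$
r_j(t)=\big(h-\min(t-t_j,\,t_{j+N}-t)\big)_+,
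$$
and extend the result by zero outside $[t_j,t_{j+N})$. Let $\tilde\sigma$ be the sum over $j$, and $\tilde B$ its current.

At each time of $[a,T]$ exactly $N$ pieces are present, and at most two of them are being mollified. Before and after mollification, each piece has $E+D=O(1/N)$. Therefore
\begin{equation}\label{upper}
\begin{aligned}
E(\tilde\sigma_t)&\le\sum_ic_i(t)L(\gamma_i)+O(1/N),\\
D(\tilde\sigma_t)&\le\sum_ic_i(t)W(\gamma_i)+O(1/N).
\end{aligned}
\end{equation}
The family $\tilde\sigma$ fails to be a flow for two reasons. First, Lemma \ref{lem:moll} produces an error $O(h/N)$ for each of the $O(1/h)$ pieces. Second, at each $t_j\in(a,T]$ the current has the jump
\begin{equation}\label{jump}
\frac1N\sum_i\Big(c_i(t_j)\,B([\gamma_i])*\nu_{ij}-c_i(t_{j-N})\,B([\gamma_i(1/N)])*\nu_{i,j-N}\Big)*\phi_h .
\end{equation}
Suppose for a moment that all the $\nu_{ij}$ equal $\phi_\epsilon dx$. The function $B([\gamma_i(s)])*\phi_\epsilon$ is smooth in $(s,x)$, with derivative $Q([\gamma_i])*\phi_\epsilon$ at $s=0$. By Taylor's formula, (\ref{jump}) equals
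$$
h\,\big(\partial_tB(\sigma')-Q(\sigma')\big)(t_j)*\phi_h
$$
up to an error $O(h/N)$ in mass. By (\ref{frozen}), the masses of the jumps then add up to at most $(T-a)\delta+O(1/N)$.

\emph{Step 3: choice of the translations.} Because of the convolution with $\phi_h$, the mass of (\ref{jump}) is a weak-* continuous function of the $\nu_{ij}$. For fixed $N$, we can therefore choose them finitely supported, within Wasserstein distance $1/N$ of $\phi_\epsilon dx$, and such that the sum of the masses of the jumps increases by less than $1/N$. Then $\tilde\sigma$ is a $((T-a)\delta+O(1/N))$-flow, and $\tilde\sigma\to\sigma'$ as $N\to\infty$.

By Lemma \ref{lem:generic}, after an arbitrarily small displacement of the atoms, any two of the translated loops meet in finitely many points, at every time when both are present. So there is no cancellation among the pieces that are not being mollified. The other two have mass $O(1/N)$. Hence
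\begin{equation}\label{lower}
\|\tilde B_t\|\ge\sum_ic_i(t)L(\gamma_i)-O(1/N)\qquad\text{for all }t\in[a,T].
\end{equation}
Finally we turn $\tilde\sigma$ into a flow by Lemma \ref{lem:error}, and let $\delta\to0$, with $N$ large enough for each $\delta$. The conclusions follow from (\ref{frozen}), (\ref{upper}), (\ref{lower}) and (\ref{unif}).
\end{proof}

\subsection{The category argument}

Fix $B_0$ and let $\mathcal R$ be the nonempty compact metrizable set of relaxed solutions starting from $B_0$. We call \emph{slack} of $\sigma\in\mathcal R$ the function
$$
s(t)=\|B_0\|-E(\sigma_t)-\int_0^tD(\sigma)\ge0 .
$$
Let $\mathcal X_0$ be the set of relaxed solutions whose slack vanishes a.e., and let $\mathcal X$ be its closure.

The slack can always be filled with motionless lines. Indeed, choose a unit vector $u$ such that $\{\tau=\pm u\}$ is negligible for $V_tdt$, and add to $\sigma_t$ the state
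\begin{equation}\label{fill}
s(t)\,\big(dx\otimes\tfrac12(\delta_u+\delta_{-u}),\,0\big).
\end{equation}
This changes none of $B,P,Q,D,G$, and gives an element $\sigma^+$ of $\mathcal X_0$. In particular, $\sigma\mapsto(B,P)$ maps $\mathcal X$ continuously \emph{onto} $\mathcal S(B_0)$. If $\sigma^n\to\sigma\in\mathcal X_0$, then (\ref{lsc}) and Fatou's lemma give $\limsup\int_0^Ts^n\le0$ for all $T$. So the added states tend to zero, and
\begin{equation}\label{plus}
(\sigma^n)^+\to\sigma .
\end{equation}

For an integer $k\ge1$, let $\mathcal U_k$ be the set of all $\sigma\in\mathcal R$ for which there is an open interval $I$ of length $1/k$ with
$$
G(\sigma,t)<1/k,\qquad\forall t\in[0,k]\setminus I .
$$
It is open, since $G$ is jointly upper semicontinuous and $[0,k]\setminus I$ is compact.

\begin{lemma}\label{lem:dense}
Every $\sigma\in\mathcal X_0$ is a limit of elements of $\mathcal U_k$.
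\end{lemma}

\begin{proof}
If $G(\sigma,\cdot)\equiv0$, there is nothing to prove. Otherwise let $I$ be the open interval of length $1/k$ centered at $\inf\{t:G(\sigma,t)>0\}$. The gap vanishes to the left of $I$, and $G(\sigma,t_0)>0$ for some $t_0\in I$.

\emph{Step 1: saving some energy.} Let $\sigma^\flat$ coincide with $\sigma$ up to $t_0$ and continue with a relaxed solution starting from $B_{t_0}$. Its slack after $t_0$ is at least $G(\sigma,t_0)$. For $0<\lambda<1$, the slack of $(1-\lambda)\sigma+\lambda\sigma^\flat$ after $t_0$ is thus at least $\beta=\lambda G(\sigma,t_0)$. By adding part of (\ref{fill}), we make it equal to $\beta$. The relaxed solutions so obtained coincide with $\sigma$ up to $t_0$ and, as in (\ref{plus}), tend to $\sigma$ when $\lambda\to0$.

It is therefore enough to approximate each of them, for $0<\beta<1/k$. We fix one and call it $\sigma$ again. For a.e. $t>t_0$, $E(\sigma_t)$ equals the continuous function
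$$
e(t)=\|B_0\|-\beta-\int_0^tD(\sigma).
$$

\emph{Step 2: switching to loops.} Fix $a>t_0$ and $\ell>0$ with $[a,a+2\ell]\subset I$, and any $T>\max(k,a+2\ell)$. Let $\sigma^n$ be given on $[a,T]$ by Proposition \ref{prop:loops}. For small $\epsilon>0$, set
$$
r(t)=\epsilon\,(\ell-|t-a-\ell|)_+ .
$$
With the notation of Lemma \ref{lem:moll}, consider the family equal to $\sigma^r$ on $[a,a+\ell)$ and to $(\sigma^n)^r$ on $[a+\ell,T]$. Its current starts from $B_a$ and has the single jump
$$
(B^n_{a+\ell}-B_{a+\ell})*\phi_{\epsilon\ell}.
$$
We choose $n\ge1/\epsilon$ so large that this jump has mass at most $\epsilon$. Since $|\dot r|\le\epsilon$, the family is an $O(\epsilon)$-flow, and Lemma \ref{lem:error} turns it into a flow $\tilde\sigma$ starting from $B_a$. As $\epsilon\to0$, we have $\tilde\sigma\to\sigma$ on $[a,T]$ and $\limsup\int_a^TD(\tilde\sigma)\le\int_a^TD(\sigma)$. Using (\ref{unif}), we get, uniformly in $t$,
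\begin{gather*}
\int_a^tD(\tilde\sigma)=\int_a^tD(\sigma)+o(1),\qquad E(\tilde\sigma_t)\le e(t)+o(1)\quad\text{a.e. on }[a,T],\\
\|\tilde B_t\|\ge e(t)-o(1)\quad\text{for all }t\in[a+2\ell,T].
\end{gather*}
We extend $\tilde\sigma$ by $\sigma$ before $a$, and by a relaxed solution starting from $\tilde B_T$ after $T$. For small $\epsilon$ its slack on $[a,T]$ is at least $\beta-o(1)>0$. By lower semicontinuity, $\|\tilde B_T\|+\int_0^TD(\tilde\sigma)\le\|B_0\|$, so that $\tilde\sigma\in\mathcal R$. Its gap is zero to the left of $I$, and at most $\beta+o(1)<1/k$ on $[a+2\ell,T]$. Hence $\tilde\sigma\in\mathcal U_k$. Since $T$ is arbitrarily large, the lemma is proved.
\end{proof}

\subsubsection*{Proof of Theorems \ref{thm:main} and \ref{thm:dense}}
In view of Section \ref{sec:elem}, Proposition \ref{prop:exist} and Section \ref{sec:diss}, only the density statement remains. By Lemma \ref{lem:dense} and (\ref{plus}), each $\mathcal U_k\cap\mathcal X$ is open and dense in $\mathcal X$. By Baire's theorem their intersection is dense in $\mathcal X$, so its image is dense in $\mathcal S(B_0)$.

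Let $\sigma$ belong to this intersection. Two times with a positive gap would be within $1/k$ of each other for all large $k$. So $G(\sigma,t)=0$ for all $t$ but at most one. For a.e. $t$ we then have
$$
\|B_t\|\le E(\sigma_t)\le\|B_0\|-\int_0^tD=\|B_t\| .
$$
Consequently $V_t$ is the image of $|B_t|$ under $x\mapsto(x,B_t/|B_t|)$. We may regard $w$ as a function of $(t,x)$, with $P_t=w|B_t|$ and $D(\sigma_t)=\int|w|^2d|B_t|$. The first equation of Definition \ref{def:weak} is $\partial_tB=Q$, and the second is (\ref{closed}) for $f=\varphi(x)\cdot\tau$. The difference between the two sides of (\ref{energy}) is exactly $G(\sigma,t)$. \qed

\subsubsection*{Proof of Theorem \ref{thm:sharp}}
i) Let $R$ solve (\ref{helix}) with $k=1$ and $R(0)=1/4$, and let $t_*$ be the time at which $R=1/8$. Consider the relaxed solution $\sigma_{1/8,0}+\sigma_{R(t),1}$ and its initial current $B_0$. Before $t_*$ the two cylinders are disjoint. By Lemma \ref{lem:calib} and Theorem \ref{thm:unique}, every admissible weak solution starting from $B_0$ has the same $(B,P)$ on $[0,t_*)$. By continuity, $B_{t_*}=(2e_3+e_\vartheta/8)\mu_{1/8}$. Therefore
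$$
\|B_{t_*}\|=\sqrt{4+\tfrac1{64}}<1+\sqrt{1+\tfrac1{64}}=\|B_0\|-\int_0^{t_*}\!\!\int|w|^2d|B_s|\,ds .
$$

ii) Take $B_0=e_3+k(\varrho)\varrho\,e_\vartheta$, where $k\not\equiv0$ is smooth with compact support in $(1/8,1/4)$. Let $R(t,\varrho)$ solve (\ref{helix}) with $k=k(\varrho)$ and $R(0,\varrho)=\varrho$. We get a relaxed solution $\sigma$ by adding
$$
\int_{1/8}^{1/4}\sigma_{R(t,\varrho),k(\varrho)}\,2\pi\varrho\,d\varrho
$$
to the motionless lines of direction $e_3$ which fill the complement of the shell $\{1/8<\varrho<1/4\}$.

For $t_0$ large, $R(t_0,\cdot)$ takes values below $1/8=R(t_0,1/8)$ on $(1/8,1/4)$. So there is a point of this interval where $R<1/8$ and $\partial_\varrho R\ne0$, and necessarily $k\ne0$ there. At time $t_0$, the helices issued from nearby radii fill an open subset of $\{\varrho<1/8\}$ with a positive density, as do the lines of direction $e_3$. Thus $\|B_{t_0}\|<E(\sigma_{t_0})$. Since (\ref{relaxed}) holds here for every $t$, we get $G(\sigma,t_0)>0$.

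Restarting from $B_{t_0}$ by Proposition \ref{prop:exist}, we obtain a relaxed solution with slack at least $G(\sigma,t_0)$ after $t_0$. We obtain a second one by adding to it, for $t\ge t_0$, a small multiple of the flow
$$
\sigma_{R(t),1}+\sigma_{R(t),-1}+2\bar\sigma_{1/4,0},
$$
where $R$ now solves (\ref{helix}) with $k=1$ and $R(t_0)=1/4$. The current of this flow, $2e_3(\mu_{R(t)}-\mu_{1/4})$, vanishes at $t_0$ and at no later time. So the convex set $\mathcal S(B_0)$ is not a point, and all its dense subsets are infinite. We conclude by Theorem \ref{thm:dense}. \qed

\section{Appendix 1: approximation of cycles and states by loops}

The first statement below is a known consequence of Smirnov's decomposition \cite{Sm}. The second is its analogue for states, in the spirit of \cite{Ma}.

\begin{lemma}\label{lem:loops}
i) Every cycle $B$ is a weak-* limit of currents of finite sums of Lipschitz loops $\gamma_i$, with weights $c_i>0$, such that $\sum c_iL(\gamma_i)\to\|B\|$.

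ii) Every state $\sigma$ is a weak-* limit of finite sums $\sum c_i[\gamma_i]$, with $c_i>0$ and $\gamma_i$ regular, such that $\sum c_iW(\gamma_i)\to D(\sigma)$.
\end{lemma}

\begin{proof}
We use the stationary case of the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $\mu$ be a finite nonnegative measure on $\R^n$ and $F\in L^2(\mu)$ a Borel field with $\nabla\cdot(F\mu)=0$. Then, for every $\Lambda>0$, there is a measure $\pi$ on the $H^1$ solutions of $z'=F(z)$ on $[0,\Lambda]$ whose image under each evaluation $z\mapsto z(s)$ is $\mu$. By embedding, the same holds on a compact manifold.

For ii), we apply this on $Y$ to $V$ and the field $(\tau,w)$, which is allowed by (\ref{closed}). We get a measure $\pi$ of total mass $E(\sigma)$ on $H^2$ arcs of unit speed and length $\Lambda$, such that
$$
\sigma=\frac1\Lambda\int[\gamma]\,d\pi(\gamma),\qquad D(\sigma)=\frac1\Lambda\int W(\gamma)\,d\pi(\gamma).
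$$
Here $[\gamma]$ and $W$ are defined for arcs as for loops. Fix finitely many continuous test functions. The mean of an integrable map into a finite dimensional space lies in the convex hull of its values. So we can replace $\pi$ by a finitely supported measure of the same mass, keeping the second identity, and keeping the first on these test functions.

Any two points of $Y$ can be joined by a $C^{1,1}$ arc whose length and curvature are bounded in terms of $d$. [Turn both directions to $e_1$ along unit circles, and connect suitable lifts by a graph over the $x_1$ axis.] Closing our arcs in this way produces errors $O(E(\sigma)/\Lambda)$. The closed curves can be approximated in $H^2$ by smooth immersed loops, and then by regular ones, since immersions with normal crossings are dense among immersions \cite[Chapter III, \S3]{GG}. Both $[\gamma]$ and $W(\gamma)$ are continuous under this approximation. Letting $\Lambda\to\infty$ and exhausting a dense sequence of test functions, starting with the constant $1$, proves ii).

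For i), we argue in the same way on $\T^d$, with the measure $|B|$ and the unit field $B/|B|$, and close the arcs by segments.
\end{proof}

\section{Appendix 2: moving loops in general position}

\begin{lemma}\label{lem:generic}
Let $d\ge2$, and let $X(t,u)$ and $\tilde X(t,u')$ be smooth families of immersed loops solving $\partial_tX=\kappa$ on the same compact time interval. For almost every $y\in\T^d$, the loops $X(t,\cdot)$ and $\tilde X(t,\cdot)+y$ have finitely many common points for every $t$.
\end{lemma}

\begin{proof}
Let $\Psi(t,u,u')=X(t,u)-\tilde X(t,u')$, extended smoothly to an open time interval. Suppose that the two loops have infinitely many common points at time $t$. The corresponding parameters accumulate at some $(u,u')$ with $\Psi(t,u,u')=y$. There the two branches have the same tangent line, and can be written as graphs over it. The difference of these graphs has accumulating zeros, so its second derivative vanishes at the limit point, by Rolle's theorem applied to each component. The two curvature vectors are therefore equal, that is, $\partial_t\Psi=0$. Since $\partial_u\Psi$ and $\partial_{u'}\Psi$ are parallel, the differential of $\Psi$ has rank $1<d$. So $y$ is a critical value of $\Psi$, and Sard's theorem applies.
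\end{proof}

\end{document}
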